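# Heinz–Chern theorems in calibrated manifolds: one hypothesis instead of two

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\bar M^{m+n}$ carry a parallel calibration $\Omega$ of degree $m\ge2$. Throughout, $M^m\to\bar M$ is a connected, oriented, complete immersed submanifold without boundary. Its second fundamental form is $A$, and its mean curvature vector $H=\frac1m\operatorname{tr}A$ is **parallel**. The angle $\theta$ is defined by $\Omega|_M=\cos\theta\,dV$.

Let $r$ be the intrinsic distance from a point $p$, and let $B_R=\{r<R\}$. The Cheeger constant is $h(M)=\inf|\partial D|/|D|$, taken over smooth relatively compact domains.

### Known results

Extending theorems of Heinz, Chern, Flanders and Salavessa on graphs, Li and Salavessa [LS, Theorems 1.3 and 1.4] proved that $H=0$ in each of the following cases.

* **(LS1)** $h(M)=0$ **and** $\cos\theta\ge\tau>0$. More precisely, $m|H|\le\tau^{-1}\sqrt{1-\tau^2}\,h(M)$. This does not require completeness.
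* **(LS2)** $\mathrm{Ric}_M\ge0$ **and** $\cos\theta\ge Cr^{-\beta}$ at infinity, with $\beta<1$.

I know of no improvement in this generality. For hypersurfaces of $\mathbb R^{m+1}$, the condition $\cos\theta>0$ implies strong stability, that is, $\int|A|^2\varphi^2\le\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty$. So the work on do Carmo's question applies. That question asks whether complete noncompact stable hypersurfaces of constant mean curvature (CMC) are minimal.

The answer is yes for $m\le6$. The last case is due to Z. Wang [W], using the stable Bernstein theorem of Hong–Li–Wang [HLW]. It follows work of Cheng, Elbert–Nelli–Rosenberg, Chen–Hong–Li and others in lower dimensions. In arbitrary dimension the answer is yes under any one of these assumptions:

* subexponential volume growth (Ilias–Nelli–Soret [INS]);
* $\mathrm{Ric}_M\ge-\frac{C}{m-1}|A|^2$ with $C<4$ (Nelli–Pontuale [NP]);
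* proper embeddedness (Niu [N]).

### New results

Both (LS1) and (LS2) combine an intrinsic hypothesis with a quantitative bound on the angle. In a large class that contains the original Euclidean setting, we show that either kind of hypothesis suffices alone, and that the angle may decay at any subexponential rate.

**Theorem 1.** Suppose that $\cos\theta>0$, that $\bar M$ has sectional curvature at least $-\kappa$ for some $\kappa\ge0$, and that one of the following holds.

* **(a)** $n=1$ and $\mathrm{Ric}_{\bar M}\ge0$.
* **(b)** $\bar M$ is flat, and either $n\le2$ or the normal bundle is flat.
* **(c)** $\Delta\cos\theta\le-\delta|A|^2\cos\theta$ for a constant $\delta>1-\frac1m$.

If $H\ne0$, then
$$\frac{|H|^2}{\sqrt{|H|^2+\kappa}}\le C\,h(M),\tag{1}$$
$$\frac{|H|^2}{\sqrt{|H|^2+\kappa}}\le\frac CR\,\log\Big(1+\frac{\cos\theta(p)}{\inf_{B_R}\cos\theta}\Big)\qquad\text{for all }R>0.\tag{2}$$
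Here $C$ depends only on $m$, and on $\delta$ in case (c). In particular, $M$ is minimal if **either** $h(M)=0$ **or** $\cos\theta\ge e^{-o(r)}$.

So in these cases the bound $\tau$ disappears from (LS1). In (LS2) the Ricci hypothesis disappears, and every $\beta$ is allowed. We assume no bound on the dimension, on $|A|$ or on volume growth, and no properness.

By [LS, Lemma 3.1], (c) follows from the curvature condition (1.7) of that paper together with $\tilde Q_\Omega(A)\ge\delta|A|^2$.

The next theorem gives the optimal form of (LS2) for all $\bar M$, $\Omega$ and $n$. It also shows that Theorem 1 needs some hypothesis such as (a)–(c).

**Theorem 2.** In (i) and (ii), let $M$ be noncompact with $H\neq0$.

* **(i)** If $\mathrm{Ric}_M\ge0$, then $m|H|\liminf_{r\to\infty}r\cos\theta\le m-1$.
* **(ii)** If $\cos\theta\ge a(1+r)^{-\beta}$ with $a>0$ and $0\le\beta<1$, then $\liminf_{R\to\infty}R^{\beta-1}\log|B_R|\ge m|H|a/(1-\beta)$.
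* **(iii)** For every $m\ge2$ and every positive value of $|H|$, equality in (i) is attained by a hypersurface of a complete calibrated manifold. This hypersurface is isometric to $\mathbb R^m$ and has $\cos\theta>0$. Thus (LS2) is false for $\beta=1$.
* **(iv)** For every $m\ge2$ and $\varepsilon>0$ there are a constant calibration on $\mathbb R^{m+3}$ and a complete $M^m\to\mathbb R^{m+3}$ with parallel $H\ne0$ and $\cos\theta>1-\varepsilon$. Thus the bound $n\le2$ in (b) is optimal for (2).

The proof of (1) also improves [INS], since subexponential volume growth implies $h(M)=0$.

**Corollary 3.** In every dimension, a complete noncompact two-sided CMC hypersurface immersed in $\mathbb R^{m+1}$ with finite Morse index and $h(M)=0$ is minimal.

Finally, we find the exact range of dimensions in which the open hemisphere theorem of Hoffman–Osserman–Schoen [HOS] holds.

**Theorem 4.** For $m\le7$, a complete CMC hypersurface immersed in $\mathbb R^{m+1}$ with $\cos\theta>0$ is a hyperplane.

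The new case is $m=7$, where stability does not imply flatness. For $m\ge8$ the statement fails by [BDG]. Theorem 4 uses the recent preprints [W, HLW]. The other results do not depend on them.

## 2. A Buser inequality without a lower Ricci bound

Buser's inequality [Bu] bounds $h$ from below in terms of the spectrum when the Ricci curvature is bounded below. We need only a bound in the sense of quadratic forms. The first step, which combines Bochner's formula with a stability inequality, goes back to Schoen–Yau [SY].

**Proposition 5.** Let $M$ be a complete manifold with $\mathrm{Ric}\ge-W$, where $W\ge0$ is continuous. Suppose there are constants $\lambda>0$, $K\ge0$ and $0\le b<1$ such that
$$\lambda\int\varphi^2\le\int|\nabla\varphi|^2,\qquad\int W\varphi^2\le b\int|\nabla\varphi|^2+K\int\varphi^2$$
for all compactly supported Lipschitz $\varphi$. Then
$$h(M)\ge\frac1{4\ell},\qquad\text{where }\ \ell=\frac{\sqrt{\lambda+K}}{\lambda\sqrt{1-b}}.$$

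*Proof.* All norms are $L^2$ norms. Let $\phi\in C_c^\infty(M)$. From $\|\nabla\phi\|^2\le\|\phi\|\,\|\Delta\phi\|$ we get $\|\nabla\phi\|\le\lambda^{-1/2}\|\Delta\phi\|$. The integrated Bochner formula, the second hypothesis with $\varphi=|\nabla\phi|$, and Kato's inequality give
$$\|\nabla^2\phi\|^2\le\|\Delta\phi\|^2+b\|\nabla^2\phi\|^2+K\|\nabla\phi\|^2.$$
Hence $\|\nabla^2\phi\|\le\ell\sqrt\lambda\,\|\Delta\phi\|$. Note that $\ell\sqrt\lambda\ge1$.

For $s>0$ put $w=\sqrt{1+s^2|\nabla\phi|^2}$ and $X=\nabla\phi/w$. Then $|X|\le1/s$, and
$$\Delta\phi-\operatorname{div}X=\Big(1-\frac1w\Big)\Delta\phi+\frac{s^2}{w^3}\nabla^2\phi(\nabla\phi,\nabla\phi).$$
Both $1-1/w$ and $s^2|\nabla\phi|^2/w^3$ are at most $s^2|\nabla\phi|^2/w^2\le s|\nabla\phi|/2$. So for every smooth relatively compact domain $D$,
$$\int_D\Delta\phi\le\frac{|\partial D|}s+\frac s2\|\nabla\phi\|\big(\|\Delta\phi\|+\|\nabla^2\phi\|\big)\le\frac{|\partial D|}s+s\ell\,\|\Delta\phi\|^2.\tag{3}$$

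The space $\Delta C_c^\infty$ is dense in $L^2$. Indeed, a function $z\in L^2$ orthogonal to it is harmonic. For every cutoff $\chi$ it satisfies
$$\lambda\int\chi^2z^2\le\int|\nabla(\chi z)|^2=\int z^2|\nabla\chi|^2,$$
so $z=0$ by completeness.

Letting $\Delta\phi\to\mathbf 1_D$ in (3) gives $|D|\le|\partial D|/s+s\ell|D|$. Take $s=1/(2\ell)$. ∎

## 3. Exponential decay of positive supersolutions

**Proposition 6.** Let $M^m$ be complete and connected. Let $u>0$ and $V$ be smooth functions with
$$\Delta u+Vu\le0,\qquad V\ge\lambda>0,\qquad\mathrm{Ric}\ge-bV-K,$$
where $\lambda$, $K\ge0$ and $b\in[\frac12,1)$ are constants. Put
$$N=m+\frac b{1-b},\qquad L=\frac{20\sqrt{N(\lambda+K)}}{\lambda}.$$
Then for all $R>0$,
$$\frac R{2L}\le\log\Big(1+\frac{u(p)}{\inf_{B_R}u}\Big).$$

Since $V$ may be unbounded, we cannot use the usual Laplacian comparison for $r$. Instead we smooth functions with the resolvent and measure the error in units of $u^b$. The use of the dimensional term in Bochner's formula to control such a smoothing is familiar from Bakry–Ledoux [BL].

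*Proof.* Multiplying $\Delta u+Vu\le0$ by $\varphi^2/u$ and integrating gives
$$\int V\varphi^2\le\int|\nabla\varphi|^2\tag{4}$$
for compactly supported Lipschitz $\varphi$. In particular $M$ is noncompact. We will use the following maximum principle.

**(MP)** *Let $z$ be locally Lipschitz with $z_+\in L^2$. Suppose that on $\{z>0\}$ it is smooth and satisfies $\Delta z\ge(\alpha-V)z$, for a constant $\alpha>0$. Then $z\le0$.*

To prove it, test with $\chi^2(z-\varepsilon)_+$ for a cutoff $\chi$, and let $\varepsilon\downarrow0$. This gives
$$\int|\nabla(\chi z_+)|^2+\int(\alpha-V)\chi^2z_+^2\le\int z_+^2|\nabla\chi|^2.$$
By (4), $\alpha\int\chi^2z_+^2\le\int z_+^2|\nabla\chi|^2$. Now let $\chi\to1$ with $\sup|\nabla\chi|\to0$.

Put $k=(1-b)/b$, so that $N=m+1/k$. Every positive constant multiple $v$ of $u^b$ satisfies
$$-\Delta v\ge bVv+k\,\frac{|\nabla v|^2}v.\tag{5}$$

Fix $\eta\in C_c^\infty(M)$. For $\mu>0$ let $f_\mu=\mu(\mu-\Delta)^{-1}\eta$, defined by the $L^2$ resolvent. Then $f_\mu\in W^{1,2}\cap C^\infty$ and $\Delta f_\mu=\mu(f_\mu-\eta)$. Also $f_\mu\to\eta$ in $L^2$ as $\mu\to\infty$.

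In Steps 1 and 2, assume that $\mu\ge2K$ and that $v$ is a positive multiple of $u^b$ with $|\nabla\eta|\le v/2$.

**Step 1: $|\nabla f_\mu|\le v$.**

Let $X=\nabla f_\mu$. Its rough Laplacian is $\Delta X=\mu(X-\nabla\eta)+\mathrm{Ric}(X)$. Hence
$$\langle\Delta X,X\rangle\ge\Big(\frac\mu2-bV\Big)|X|^2-\frac\mu2v|X|.\tag{6}$$
By Kato's inequality and (5), the function $z=|X|-v$ satisfies $\Delta z\ge(\frac\mu2-bV)z$ on $\{z>0\}$. Since $z_+\le|X|\in L^2$, (MP) gives $z\le0$.

**Step 2: $|\eta-f_\mu|\le4\sqrt{N/(2\mu)}\,v$.**

Let $P=|X|^2/v$, so that $0\le P\le v$. Let $T=\nabla X-d\log v\otimes X$. Direct differentiation, followed by (5), (6) and Step 1, gives
$$\Delta P=\frac2v|T|^2+\frac2v\langle\Delta X,X\rangle-\frac Pv\Delta v\ \ge\ \frac2v|T|^2-bVP-\mu v.$$
The function $\psi=2v-P$ therefore satisfies $v\le\psi\le2v$ and
$$-\Delta\psi\ge\frac2v\big(|T|^2+k|\nabla v|^2\big)-\mu v.$$
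Since $\Delta f_\mu=\operatorname{tr}T+\langle\nabla v,X\rangle/v$, Step 1 and Cauchy–Schwarz give
$$(\Delta f_\mu)^2\le\big(\sqrt m\,|T|+|\nabla v|\big)^2\le N\big(|T|^2+k|\nabla v|^2\big).$$
Consequently
$$(2\mu-\Delta)\psi\ge\frac{2(\Delta f_\mu)^2}{Nv}+\mu v\ge2\sqrt{2\mu/N}\;|\Delta f_\mu|.$$

On the other hand, $(2\mu-\Delta)(f_{2\mu}-f_\mu)=-\Delta f_\mu$. Applying (MP) to
$$z=\pm(f_{2\mu}-f_\mu)-\tfrac12\sqrt{N/(2\mu)}\,\psi$$
gives $|f_{2\mu}-f_\mu|\le\sqrt{N/(2\mu)}\,v$. Use this for $\mu,2\mu,4\mu,\dots$ and sum. Since $\sum_{j\ge0}2^{-j/2}<4$, the claim follows.

**Step 3: a weighted Poincaré inequality in the supremum norm.**

For $\eta\not\equiv0$ put $S=\sup|\eta|/u^b$ and $G=\sup|\nabla\eta|/u^b>0$. We claim that
$$S\le LG.\tag{7}$$

Take $\mu=2(\lambda+K)$. Step 2 with $v=2Gu^b$ gives
$$|\eta-f_\mu|\le4G\sqrt{N/(\lambda+K)}\;u^b.$$
By (5), $(\mu-\Delta)u^b\ge(\mu+b\lambda)u^b$. So (MP) gives $|f_\mu|\le\frac{\mu S}{\mu+b\lambda}u^b$. Combining the two bounds,
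$$\frac{b\lambda}{\mu+b\lambda}\,S\le4G\sqrt{N/(\lambda+K)}.$$
Since $b\ge\frac12$, we have $(\mu+b\lambda)/(b\lambda)\le5(\lambda+K)/\lambda$. This proves (7). By mollification, (7) extends to compactly supported Lipschitz $\eta$.

**Step 4: conclusion.**

Let $\alpha=1/(2L)$, $\omega=\inf_{B_R}u^b$ and $\eta=(e^{-\alpha r}-e^{-\alpha R})_+$. On $B_R$ we have $|\nabla\eta|\le\alpha(\eta+e^{-\alpha R})$ almost everywhere. So (7) gives $S\le\frac12(S+e^{-\alpha R}/\omega)$. Hence
$$\frac{1-e^{-\alpha R}}{u(p)^b}\le S\le\frac{e^{-\alpha R}}\omega.$$
It follows that $e^{\alpha R}-1\le(u(p)/\inf_{B_R}u)^b\le u(p)/\inf_{B_R}u$. ∎

## 4. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Put $u=\cos\theta$. We first check that (a) and (b) each imply (c) with $\delta=1$.

In case (a), $u$ is locally the normal component of the parallel vector field dual to $\Omega$. It therefore satisfies the Jacobi equation $\Delta u=-(|A|^2+\mathrm{Ric}_{\bar M}(\nu,\nu))u$, where $\nu$ is the unit normal.

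In case (b) the normal bundle is always flat, because for $n=2$ it has the parallel unit section $H/|H|$. By [LS, Lemma 3.1],
$$\Delta u=-|A|^2u+2\sum_l\sum_{i<j}\Omega\big(e_1,\dots,A(e_l,e_i),\dots,A(e_l,e_j),\dots,e_m\big),$$
where the normal vectors occupy slots $i$ and $j$. By the Ricci equation the shape operators commute. In an orthonormal basis that diagonalizes them, every term of the double sum vanishes.

Now assume (c), and write $A^\circ=A-Hg$. For a unit tangent vector $e$, the Gauss equation gives
$$\mathrm{Ric}(e,e)\ge-(m-1)\kappa+(m-1)|H|^2+(m-2)\langle H,A^\circ(e,e)\rangle-\sum_i|A^\circ(e,e_i)|^2.$$
Each normal component of $A^\circ$ is symmetric and trace-free, so the last sum is at most $(1-\frac1m)|A^\circ|^2$. Put
$$\varepsilon=\tfrac12\big(\delta-1+\tfrac1m\big),\qquad b=1-\frac\varepsilon\delta\in\big(\tfrac12,1\big),\qquad K=(m-1)\kappa+\frac{(m-2)^2}{4\varepsilon}|H|^2.$$
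Young's inequality then yields
$$\mathrm{Ric}\ge-b\delta|A|^2-K.\tag{8}$$

Thus Proposition 6 applies with $V=\delta|A|^2$ and $\lambda=\delta m|H|^2$. By (4), Proposition 5 applies with $W=bV+K$. Since $\lambda+K\le C(m,\delta)(|H|^2+\kappa)$, the two propositions give (2) and (1), respectively. ∎

**Proof of Corollary 3.** Suppose $H\neq0$. Finite index implies strong stability outside a compact set. So the essential spectrum of $-\Delta$ lies in $[m|H|^2,\infty)$. The volume of $M$ is infinite [F], so $0$ is not an eigenvalue. Hence the bottom $\lambda$ of the spectrum is positive.

Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ has compact support and equals $1$ near that compact set. They satisfy
$$\sum_i|\nabla(\chi_i\varphi)|^2=|\nabla\varphi|^2+\varphi^2\sum_i|\nabla\chi_i|^2.$$
Applying stability to $\chi_2\varphi$ therefore gives $\int|A|^2\varphi^2\le\int|\nabla\varphi|^2+C\int\varphi^2$ for some constant $C$.

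Inequality (8) with $\delta=1$ used only the Gauss equation, so it holds here. Proposition 5 now gives $h(M)>0$, a contradiction. ∎

## 5. Proof of Theorem 2

Put $c=m|H|$. By [LS, (2.2) and (2.3)], there is a vector field $Y$ on $M$ with $\operatorname{div}Y=c\cos\theta$ and $|Y|\le1$. The functions
$$\mathcal V(R)=|B_R|,\qquad I(R)=c\int_{B_R}\cos\theta$$
are locally absolutely continuous by the coarea formula. Testing $\operatorname{div}Y$ with radial cutoffs gives $I\le\mathcal V'$ almost everywhere.

**(i)** Suppose that $c\cos\theta\ge a/r$ at infinity, with $a>m-1$. Then for almost every large $R$,
$$I'\ge a\mathcal V'/R\ge aI/R.$$
By the Calabi–Yau volume estimate, $\mathcal V$ grows at least linearly. Hence $\int^\infty\mathcal V'/R\,dR=\infty$, and $I$ is eventually positive. Integrating, $\mathcal V'\ge I\ge c_1R^a$ for some $c_1>0$. This contradicts Bishop's bound $\mathcal V'\le C R^{m-1}$.

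**(ii)** Here $0<I\le c\mathcal V$ and $I'\ge ca(1+R)^{-\beta}\mathcal V'\ge ca(1+R)^{-\beta}I$. Integrate this inequality.

**(iii)** Given $c>0$, we construct a smooth radial function $f$ on Euclidean space $(\mathbb R^m,g_0)$ with
$$\Delta f=c\sqrt{1-|\nabla f|^2},\qquad|\nabla f|<1.\tag{9}$$

For small $\varepsilon$, the implicit function theorem gives a small radial $C^{2,\alpha}$ solution of $\Delta w=\varepsilon c\sqrt{1-|\nabla w|^2}$ on the unit ball, with zero boundary values. It is smooth by elliptic regularity. Then $f(x)=\varepsilon w(x/\varepsilon)$ solves (9) near $0$.

In terms of $y=f'/\sqrt{1-f'^2}$, equation (9) reads
$$y'=(1+y^2)\Big(c-\frac{(m-1)y}r\Big),\qquad y=\frac{cr}m+o(r)\ \text{ as }r\to0.$$
The bounds $0<y<cr/(m-1)$ persist, because $y'=c$ on the lower barrier and $y'=0$ on the increasing upper barrier. So the solution is global.

The smooth metric
$$g_1=g_0-df^2=\frac{dr^2}{1+y^2}+r^2g_{S^{m-1}}$$
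is complete, since $y=O(r)$. Let $\bar M=(\mathbb R^m,g_1)\times\mathbb R$, and let $\Omega$ be the volume form of $g_1$.

The graph of $f$ has induced metric $g_0$, and $\cos\theta=\sqrt{1-|\nabla f|^2}=(1+y^2)^{-1/2}$. Its height function satisfies $\Delta f=m\langle H,\nu\rangle\cos\theta$, so (9) gives $m|H|=c$. The upper barrier gives $\liminf r\cos\theta\ge(m-1)/c$, and equality follows from (i).

**(iv)** We use Bryant's description [Br] of the twistor fibration $\mathbb{CP}^3\to S^4$:

* A point $z$ over $x$ is an orthogonal complex structure $J_z$ on $T_xS^4$.
* The horizontal space at $z$ maps isometrically and complex-linearly onto $(T_xS^4,J_z)$.
* The horizontal distribution is a holomorphic contact structure, and its holomorphic Legendrian immersions project to minimal immersions.

Martín, Umehara and Yamada [MUY] constructed a complete bounded holomorphic Legendrian immersion of the disc into $\mathbb C^3$ with its standard contact structure. Shrink it by a contact dilation $(z_1,z_2,z_3)\mapsto(sz_1,sz_2,s^2z_3)$ and place it in a Darboux chart. This gives a complete Legendrian disc in an arbitrarily small neighbourhood of a point $z_0\in\mathbb{CP}^3$.

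Its projection is a complete minimal surface in $S^4$. In $\mathbb R^5$ it therefore has parallel mean curvature of length $1$. Its oriented tangent planes are complex lines for structures $J_z$ with $z$ close to $z_0$.

Let $\Omega$ be the Kähler form of $J_{z_0}$, extended to $\mathbb R^5$ by orthogonal projection. Then $\cos\theta>1-\varepsilon$ if the neighbourhood is small enough. For $m>2$, take the product with $\mathbb R^{m-2}$ and wedge $\Omega$ with the volume form of that factor. ∎

## 6. Proof of Theorem 4

We use the following result [W, Corollary 1.5], which rests on [HLW].

**(S)** *For $2\le k\le6$, a connected complete two-sided strongly stable CMC hypersurface immersed in $\mathbb R^{k+1}$ is a hyperplane.*

Write the immersion as $(\pi,t):M\to\mathbb R^m\times\mathbb R$, with $u=\cos\theta$ the vertical component of the unit normal. Then $\pi$ is a local diffeomorphism. Since $\Delta u=-|A|^2u$, $M$ is strongly stable. By (S) we may assume $m=7$.

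We will show that $M$ is a graph. Continuing a multigraph along its vertical limits is an idea of Hauswirth–Rosenberg–Spruck [HRS] for surfaces.

**Step 1: limits.**

Take translated and possibly enlarged copies of $M$, with $|A|$ uniformly bounded on intrinsic balls whose radii tend to infinity. By standard compactness, a subsequence converges smoothly, in the pointed sense, to a connected complete strongly stable CMC immersion with $u\ge0$. By the strong maximum principle, the limit has $u>0$ or $u\equiv0$.

If $u\equiv0$, the vertical vector is tangent and the limit is a cylinder $\Sigma^6\times\mathbb R$. Testing stability with $\varphi(x)\chi(t/R)$ and letting $R\to\infty$ shows that $\Sigma$ is strongly stable. By (S), the limit is a vertical hyperplane.

If $|A|$ is unbounded, the usual point-picking argument gives a limit with $|A|\le2$ everywhere and $|A|=1$ at one point. This limit must have $u>0$, so it is a counterexample with bounded curvature. It therefore suffices to treat the case where $|A|$ is bounded. In that case we have shown:

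$(*)$ If $u(x_j)\to0$, then a subsequence of the translates of $(M,x_j)$ converges smoothly to a vertical hyperplane.

**Step 2: where a lift breaks down.**

*Claim.* Let $\gamma:[0,1)\to M$ be a lift under $\pi$ of a straight segment ending at $q$, and suppose that $\gamma$ has no limit as $s\to1$. Then there are an open half-ball $Q$ centred at $q$ and a smooth section $\sigma:Q\to M$ of $\pi$ such that:

* $\gamma(s)\in\sigma(Q)$ for $s$ near $1$;
* $|t\circ\sigma|\to\infty$ at the flat face of $Q$.

We may take $q=0$. Suppose that $u(\gamma(s_j))\ge\varepsilon>0$ for some $s_j\to1$. Bounded curvature gives sections of $\pi$ through $\gamma(s_j)$ over balls of a fixed radius, and so $\gamma$ converges, a contradiction. Hence $u(\gamma(s))\to0$. In particular $\gamma$ leaves every compact set, and $(*)$ applies along $\gamma$.

Let $\mathbb B$ be the open unit ball of $\mathbb R^m$. Call a compact component of $\{t=\text{const}\}\cap\pi^{-1}(\overline{\mathbb B})$ a *slice* if $dt\ne0$ along it and $\pi$ embeds it as a disc meeting $\partial\mathbb B$ transversally. By the implicit function theorem, each slice continues uniquely to nearby heights. So it belongs to a unique maximal smooth family $(\Sigma_\tau)_{\tau\in J}$, where $J$ is an open interval and $t=\tau$ on $\Sigma_\tau$.

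By $(*)$, for $s$ near $1$ the point $\gamma(s)$ lies on a slice. The projection of this slice is $C^1$-close to an equatorial disc, with error tending to $0$ as $s\to1$. These slices vary continuously with $s$, so they belong to a single family.

Again by $(*)$, $J$ contains $[t(\gamma(s))-1,\,t(\gamma(s))+1]$ for $s$ near $1$. The slices over a compact subinterval of $J$ form a compact set, so $t(\gamma(s))$ tends to an endpoint of $J$. This endpoint must be infinite, and after a reflection we may assume it is $+\infty$.

Every large $\tau$ equals $t(\gamma(s))$ for some $s$, and $s\to1$ as $\tau\to\infty$. So for $\tau\ge\tau_0$, with $\tau_0$ large, the disc $\pi\Sigma_\tau$ cuts $\mathbb B$ into two open pieces. Each piece is at Hausdorff distance $o(1)$ from a half-ball.

Since $\pi$ is a local diffeomorphism, the normal velocity of $\pi\Sigma_\tau$ never vanishes. Let $E_\tau$ be the piece into which it moves. Then
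$$\mathbb B\cap\overline{E_{\tau'}}\subset E_\tau\qquad\text{for }\tau'>\tau.$$
Hence the sets $\overline{E_\tau}$ decrease to a closed half-ball $E$ centred at $0$.

The discs $\mathbb B\cap\pi\Sigma_\tau$ with $\tau>\tau_0$ are disjoint and fill $E_{\tau_0}\setminus E$. They define a section $\sigma$ over this set, whose image contains the tail of $\gamma$. Each $E_\tau$ is an open neighbourhood of $E\cap\mathbb B$, and $t\circ\sigma>\tau$ on $E_\tau\setminus E$. The claim follows with $Q=\{|y|<\varepsilon\}\setminus E$ for small $\varepsilon$.

**Step 3: $M$ is a graph over a convex domain.**

Fix $x_0\in M$. Let $U$ be the open set of points $y$ for which the segment $[\pi x_0,y]$ has a lift starting at $x_0$. The endpoint of the lift defines a smooth section $\Gamma:U\to M$.

Suppose that $y_j\in U$ and $y_j\to y\notin U$. The lift of $[\pi x_0,y]$ breaks down at a first point $q$. Take $Q$ and $\sigma$ from Step 2. The segment arrives at $q$ from inside $Q$, so it is transverse to the flat face.

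For large $j$, the lift of $[\pi x_0,y_j]$ enters $\sigma(Q)$ and agrees with $\sigma$ as long as the segment stays in $Q$. The segment cannot reach the flat face, because $t$ is bounded on its lift. This forces $q=y$ and $\Gamma(y_j)=\sigma(y_j)$ for large $j$. Hence $|t(\Gamma(y_j))|\to\infty$.

It follows that $\Gamma(U)$ is closed as well as open, so it equals $M$. Thus $M$ is a properly embedded graph over $U=\pi(M)$. Since $x_0$ was arbitrary, $U$ is convex.

**Step 4: conclusion.**

Suppose $U\ne\mathbb R^7$. Then some lift breaks down, so $\inf u=0$, and $(*)$ gives $H=0$. A properly embedded minimal graph over a convex domain is an area-minimizing boundary. Indeed, it is calibrated in $U\times\mathbb R$, and competitors can be projected into a compact convex subset of $U\times\mathbb R$.

By the Harnack inequality of Bombieri–Giusti [BG], positive harmonic functions on such a boundary are constant. But some nonconstant affine function $l$ is positive on $U$, and then $l\circ\pi$ is positive, harmonic and nonconstant on $M$. This is a contradiction.

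So $M$ is an entire graph over $\mathbb R^7$. It is minimal by the classical Heinz–Chern theorem, and it is a hyperplane by Simons' theorem [Si]. ∎

For immersed hypersurfaces of $\mathbb R^{m+1}$ with $m\ge8$, I do not know whether $\cos\theta>0$ alone forces $H=0$. By Theorem 1, a counterexample must have a positive Cheeger constant, and $\inf_{B_R}\cos\theta$ must decay at least exponentially.
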